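# The triangulated category of homotopy pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Muro proved that an additive category with a translation functor is triangulated if it carries a class in third translation cohomology with two properties. We show that a weaker hypothesis, the representability of cones, is equivalent to a stronger conclusion: the whole category of homotopy pairs is triangulated, compatibly with the source functor. The two properties hold exactly when, in addition, the given translation induces the canonical one on homotopy pairs. The corresponding statement for diagrams on a non-Dynkin quiver is false.

## Introduction

Let $\mathbf A$ be a small additive category and $t$ an additive self-equivalence. In Part III of the five-part work [BM], Baues and Muro classify track categories $\mathbf B$ over $\mathbf A$, equipped with a pseudofunctor $s$ lifting $t$, by the classes
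$$\nabla=\langle \mathbf B,[s]\rangle\in H^3(\mathbf A,t).$$
The main theorem of that work [BM, IV.2.17] says that $\mathbf A$ is triangulated if $(\mathbf B,s)$ satisfies two axioms, (TTr1) and (TTr2). Part V splits this hypothesis into three conditions: cone functors are representable, and two obstruction classes vanish.

The first condition does not involve $s$. It makes the cone a functor on the category $\mathbf H$ of homotopy pairs in $\mathbf B$. Our main result is that this condition alone triangulates $\mathbf H$, and that it is also necessary (Theorem 2.1). Thus $\mathbf A$ acquires an exact cone functor, and a morphic enhancement in the sense of Keller's appendix to [Kr]. The other two conditions say precisely that $s$ induces the translation functor of $\mathbf H$ (Theorem 2.2).

When $\mathbf B$ comes from a model, $\mathbf H$ is the homotopy category of arrows and its triangulation is classical. But tracks between morphisms of arrows in a model involve second homotopy groups of mapping spaces, which $\mathbf B$ does not record. So one cannot obtain our theorem by applying [BM] to arrows. We use instead the symmetries of the Dynkin diagrams $D_4$ and $E_6$.

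Homotopy pairs are diagrams on the quiver $A_2$. One would like a triangulated class to triangulate the diagrams on every quiver. We show that this fails for all non-Dynkin quivers (Theorem 2.3). We do not settle the Dynkin quivers other than $A_1$ and $A_2$.

We claim no novelty for the fact that $\mathbf A$ itself is triangulated without (TTr2). Muro [M] relates such classes to the octahedral axiom; see also [DM]. That axiom is independent of the others [C+], so it needs a proof for $\mathbf H$. Rizzardo and Van den Bergh [RV] obtain triangulations from $A_n$-structures with $n$ large. The use of $D_4$ to organize a $3\times3$ diagram goes back to Keller and Neeman [KN]. Groth and Šťovíček [GS] build Auslander–Reiten diagrams in stable derivators, and Section 4 adapts this idea to weak cones.

Section 1 recalls the setting and Section 2 states the results. Sections 3 to 5 construct the translation functor and the exact triangles. The last three sections contain the proofs of the theorems.

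### Notation

Vertical composition of tracks is $\square$, and $H^\boxminus$ is the inverse of a track $H$. We write $\mathrm{map}$ for mapping spectra, $\mathbb S$ for the sphere spectrum, and $\mathcal E^{[1]}$ for the arrows in an $\infty$-category $\mathcal E$. An arrow $X$ has source $X_0$ and target $X_1$.

## 1. Homotopy pairs and track triangles

The material of this section is from [BM, IV, §§2 and 4].

Let $\mathbf B$ be a track category with homotopy category $\mathbf A$ and a strict zero object. It comes with isomorphisms $\sigma\colon\mathrm{Hom}(tX,Y)\cong \mathrm{Aut}(f)$, for all maps $f\colon X\to Y$, compatible with both compositions. Such track categories are classified by
$$\langle\mathbf B\rangle\in H^3(\mathbf A,\mathrm{Hom}(t-,-)).$$

The objects of the additive category $\mathbf H$ of *homotopy pairs* are the maps of $\mathbf B$. A morphism from $f\colon X_0\to X_1$ to $g\colon Y_0\to Y_1$ is a homotopy class of squares $(k_0,k_1,K)$, where $K\colon k_1f\Rightarrow gk_0$. The functor from $\mathbf H$ to the category of morphisms in $\mathbf A$ is full and essentially surjective, and it reflects isomorphisms. Its kernel is
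$$\mathrm{Hom}(tX_0,Y_1)\big/\big(g_*\mathrm{Hom}(tX_0,Y_0)+(tf)^*\mathrm{Hom}(tX_1,Y_1)\big).\tag{1.1}$$

Put $\iota U=(0\to U)$. The *cone functor* $\mathrm{Cone}_f=\mathbf H(f,\iota-)$ lies in an exact sequence
$$\mathrm{Hom}(tX_1,-)\to \mathrm{Hom}(tX_0,-)\xrightarrow{\tilde q}\mathrm{Cone}_f\to \mathrm{Hom}(X_1,-)\to \mathrm{Hom}(X_0,-).\tag{1.2}$$
We say that $\mathbf B$ *has cones* if all these functors are representable. Then $\iota$ has a left adjoint $C$, and (1.2) defines the *standard triangle* $X_0\to X_1\to Cf\to tX_0$.

For tracks $H\colon if\Rightarrow0$ and $H'\colon qi\Rightarrow 0$, define the bracket by
$$\sigma\langle H,H'\rangle=(qH)\square(H'^{\boxminus}f).$$
Now let $(\mathbf B,s)$ be a good translation track category, with class $\nabla$. A *track triangle* consists of maps $f,i,q$ and tracks $H_0\colon if\Rightarrow0$, $H_1\colon qi\Rightarrow0$, $H_2\colon s(f)q\Rightarrow0$ such that
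$$\langle H_0,H_1\rangle=1,\qquad\langle H_1,H_2\rangle=-1,\qquad\langle H_2,\,s(H_0)\square s_{i,f}\rangle=1 .$$
A morphism of track triangles is a row of squares $(k_0,k_1,K_0)$, $(k_1,k_2,K_1)$, $(k_2,sk_0,K_2)$, $s(k_0,k_1,K_0)$ satisfying
$$k_2H_0=(\bar H_0k_0)\square(\bar iK_0)\square(K_1f)\tag{1.3}$$
and the two analogous equations for $H_1$ and $H_2$.

The class $\nabla$ is *pretriangulated* if every map begins a track triangle (TTr1). It is *triangulated* if these can be chosen so that every square extends to a morphism between them (TTr2). In any track triangle, $(i,H_0)$ represents $\mathrm{Cone}_f$. For pretriangulated $\nabla$, the exact triangles of [BM] are the standard triangles, up to isomorphism.

## 2. The main results

**Theorem 2.1.** *The following are equivalent.*

1. *$\mathbf B$ has cones.*
2. *$\mathbf H$ and $\mathbf A$ admit triangulations for which the source functor $\mathbf H\to\mathbf A$ is exact.*

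*In this case $\mathbf H$ has a canonical self-equivalence $\rho$, with $\rho(f)=(X_1\to Cf)$, and a canonical triangulation with translation functor $\Sigma=\rho^3$. The standard triangles triangulate $(\mathbf A,t)$. The source, target and cone functors, and $\iota$, are exact. Up to equivalence, all this depends only on $\langle\mathbf B\rangle$.*

There are canonical isomorphisms $(\Sigma X)_j\cong tX_j$ for $j=0,1$. A pseudofunctor $s$ also acts on $\mathbf H$, with $(sX)_j=tX_j$. We say that a natural isomorphism $\Sigma\cong s$ lies *over $t$* if it respects these identifications.

**Theorem 2.2.** *The class $\nabla$ is triangulated if and only if $\mathbf B$ has cones and $\Sigma\cong s$ over $t$. In particular, if $\nabla$ is triangulated, then $\mathbf H$ is triangulated with translation functor $s$.*

For a finite quiver $Q$, let $\mathbf H_Q$ be the homotopy category of $Q$-diagrams in $\mathbf B$. Its morphisms are families of maps, with a track for each arrow of $Q$, up to homotopy. Thus $\mathbf H_{A_2}=\mathbf H$.

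**Theorem 2.3.** *There is a track category $\mathbf B$ with two translations $s'$ and $s''$ such that:*

1. *The class of $(\mathbf B,s')$ is pretriangulated but not triangulated.*
2. *The class of $(\mathbf B,s'')$ is triangulated. But if $Q$ is not a disjoint union of Dynkin quivers, then $\mathbf H_Q$ has no triangulation with translation functor $s''$.*

By (1), the hypothesis of Theorem 2.1 is strictly weaker than that of [BM], even among classes satisfying (TTr1).

## 3. Reflections and rotation

In Sections 3 to 5 we assume that $\mathbf B$ has cones.

Regarded as an $\infty$-category, $\mathbf B$ is additive, because $\mathbf A$ is additive and $\mathrm{Hom}(t-,-)$ is biadditive. Hence it is a full subcategory of the stable $\infty$-category $\mathcal D$ of additive spectral presheaves on $\mathbf B$, with connective mapping spectra [L, §C.1.5].

Write $[M,N]_n=\pi_n\mathrm{map}(M,N)$. For $X,U\in\mathbf B$, the group $[X,U]_n$ is $\mathrm{Hom}(X,U)$ if $n=0$, is $\mathrm{Hom}(tX,U)$ if $n=1$, and is zero otherwise. The category $\mathbf H$ is the homotopy category of $\mathbf B^{[1]}\subset\mathcal D^{[1]}$, and $\mathrm{Cone}_f(U)=[\mathrm{cof}f,U]_0$. We fix signs so that $\tilde q$ is induced by the connecting map $\mathrm{cof}f\to X_0[1]$.

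An object $K\in\mathcal D$ is *negligible* if
$$[K,U]_0=[K,U]_{-1}=0\qquad\text{for all }U\in\mathbf B.$$
A map is negligible if its cofibre is. Negligible maps are closed under composition and induce bijections on $[-,U]_0$. A *reflection* is a negligible map with target in $\mathbf B$.

**Lemma 3.1.** *Let $M$ be the cofibre of a map $X_0\to X_1$ in $\mathbf B$. A map $M\to N$ with $N\in\mathbf B$ is a reflection if it induces bijections $[N,U]_0\cong[M,U]_0$ for all $U\in\mathbf B$. In particular $M$ has a reflection.*

*Proof.* Since $[N,U]_{-1}=0$, it suffices to show that $[N,U]_1\to[M,U]_1$ is onto. The group $[M,U]_1$ is the kernel of $\mathrm{Hom}(tX_1,U)\to\mathrm{Hom}(tX_0,U)$. Write $U\cong tV$. By (1.2) the sequence $\mathrm{Hom}(N,V)\to\mathrm{Hom}(X_1,V)\to\mathrm{Hom}(X_0,V)$ is exact, which gives the claim. ∎

A *reflection of arrows* is a map $Z\to Y$ in $\mathcal D^{[1]}$, with $Y\in\mathbf H$, that is an equivalence on sources and a reflection on targets. Its cofibre is $(0\to K)$ with $K$ negligible, and $\mathrm{map}((0\to K),Y')=\mathrm{map}(K,Y'_1)$. Hence
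$$[Y,Y']_0\cong[Z,Y']_0\qquad\text{for all }Y'\in\mathbf H.\tag{3.2}$$

In any stable $\infty$-category, let $\kappa$ be the equivalence on arrows given by $\kappa(f)=(X_1\to\mathrm{cof}f)$. Fix the natural equivalence $\kappa^3\simeq[1]$ under which $\kappa^2(f)$ is the connecting map.

For $X\in\mathbf H$ choose a reflection of arrows $\kappa X\to\rho X$. By (3.2), $\rho$ is an additive endofunctor of $\mathbf H$. Explicitly, call $(f,i,H)$ a *cone sequence* if $H\colon if\Rightarrow0$ induces a reflection of $\mathrm{cof}f$. Then $\rho f\cong i$, and $\rho$ sends the class of $(k_0,k_1,K_0)$ to the class of any square $(k_1,k_2,K_1)$ satisfying (1.3).

Put $\Sigma=\rho^3$ and consider the natural map
$$X[1]\simeq\kappa^3X\to\kappa^2\rho X\to\kappa\rho^2X\to\Sigma X.\tag{3.3}$$
The three cofibres have the forms $(K\to0)$, $(K'\to K')$ and $(0\to K'')$, with $K,K',K''$ negligible. So (3.3) is a reflection at both vertices. Since $[X_j[1],U]_0=\mathrm{Hom}(tX_j,U)$, this gives the canonical isomorphisms $(\Sigma X)_j\cong tX_j$.

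**Lemma 3.4.** *The functor $\rho$ is an equivalence.*

*Proof.* It suffices to treat $\Sigma$. On morphisms of $\mathbf A$ it induces the equivalence $t$, so we only need to show that it is bijective on the kernels (1.1).

An element of (1.1) is a composite $X\to(X_0\to0)\to\iota Y_1\to Y$, in which the outer maps are canonical. By naturality it is enough to treat
$$\mathbf H((V\to0),\iota U)=\mathrm{Hom}(tV,U).$$
Here $\Sigma$ is natural in $U$, so it has the form $u\mapsto t(u)\circ\Sigma(1_{tV})$. An element of this group is an invertible morphism of $\mathbf A$ exactly when $C$ sends it to an isomorphism. We have $C\Sigma X=(\Sigma\rho X)_1\cong tCX$ naturally, so $\Sigma$ preserves this property. Therefore $\Sigma(1_{tV})$ is invertible. ∎

## 4. Realizations of Dynkin quivers

Let $\mathcal F(P)$ be the free stable $\infty$-category on a poset or quiver $P$. We identify a $P$-diagram in $\mathcal D$ with the exact functor $\mathcal F(P)\to\mathcal D$ classifying it. The inclusion of a full subposet induces a fully faithful functor. A diagram *generates freely* if its classifying functor is an equivalence.

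Let $Q$ be a Dynkin quiver and $\mathcal F=\mathcal F(Q)$. Let $I$ be a source in a freely generating diagram of this type. Replace it by the cofibre of the map from $I$ to the sum of its neighbours. The result again generates freely, and the new object is a sink [DJW]. We call this step a *mutation*. A *slice* is a diagram obtained from the tautological one by mutations and their inverses.

For any field $F$, base change $\mathcal F\to D^b(FQ)$ satisfies
$$H_n(\mathrm{map}(J,I);F)=\mathrm{Hom}(FJ[n],FI).$$
It sends slices to complete slices of the Auslander–Reiten quiver, which is $\mathbb ZQ$ [Ha]. Fix a *height* function $|\cdot|$ on $\mathbb ZQ$ that increases by one along each arrow. Call $I\in\mathcal F$ *exceptional* if $\mathrm{map}(I,I)\simeq\mathbb S$.

**Lemma 4.1.** *Up to equivalence, the exceptional objects are the objects of slices, and they correspond bijectively to the vertices of $\mathbb ZQ$. For exceptional $I,J$ and every field $F$, the group $H_n(\mathrm{map}(J,I);F)$ vanishes for $n<0$ if $|I|\ge|J|$, and for $n\geq0$ if $|I|<|J|$.*

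*Proof.* Objects of slices are exceptional. Conversely, let $M$ be exceptional. Each $FM$ is indecomposable, so there is a slice $(I_w)$ with a source $I_v$ such that $\mathbb QM\cong\mathbb QI_v$.

An indecomposable complex over a hereditary algebra is concentrated in one degree. So the finite spectra $\mathrm{map}(I_w,M)$ have mod $p$ homology in a single degree, for every $p$, and their integral homology is free. Rational homology now shows that they are $\mathbb S$ for $w=v$ and zero otherwise. A generator $I_v\to M$ is therefore an equivalence.

Nonzero maps between indecomposables in $D^b(FQ)$ do not lower height. This gives the second vanishing statement. The first follows because $\mathrm{Hom}(J[n],I)$ is dual to $\mathrm{Hom}(I,\tau J[n+1])$. ∎

If a map between exceptional objects has exceptional cofibre, it is rationally nonzero. Its target is then a successor of its source in $\mathbb ZQ$.

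Let $S$ be a diagram in $\mathbf B$ on a fixed slice. Call an exceptional object *allowed* if it lies on or after this slice, and *new* if it lies strictly after it. We construct exact functors
$$\cdots\to W^{m-1}\to W^m\to\cdots\colon\ \mathcal F\to\mathcal D,\qquad W^m=S\ \text{ for } m\ll0,$$
where each $W^m$ takes values in $\mathbf B$ on a slice.

The new objects $J$ of height $m$ arise by mutating the lowest objects of the slice of $W^{m-1}$. So each $W^{m-1}(J)$ is the cofibre of a map in $\mathbf B$. Choose a reflection of it, with cofibre $K_J$. These objects $J$ are sinks of the mutated slice, so we can replace their values by the reflections and keep the other values. This defines $W^m$, and
$$\mathrm{cof}(W^{m-1}\to W^m)\simeq\bigoplus_{J\text{ new},\ |J|=m}\mathrm{map}(J,-)\otimes K_J.\tag{4.2}$$

The sequence is the same as an exact functor $W$ on $\tilde{\mathcal F}=\mathcal F(Q\times\mathbb Z)$. Write $I\langle m\rangle$ for $I\in\mathcal F$ placed at $m$, so that $W(I\langle m\rangle)=W^m(I)$. For allowed $I$ put
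$$\tilde I=I\langle|I|\rangle,\qquad RI=W\tilde I\in\mathbf B.$$
We call $R$ a *realization* of $S$. It agrees with $S$ on the slice.

Let $M\mapsto\bar M$ be the exact functor $\tilde{\mathcal F}\to\mathcal F$ that forgets the index. Say that $M$ has *level* $\le m$ if it lies in the stable subcategory generated by the objects $J\langle j\rangle$ with $j\le m$. The spectrum $\mathrm{map}(J\langle j\rangle,I\langle m\rangle)$ is $\mathrm{map}(J,I)$ for $j\le m$, and zero otherwise. Hence
$$\mathrm{map}(M,\tilde I)\simeq\mathrm{map}(\bar M,I)\qquad\text{if $M$ has level }\le|I|.\tag{4.3}$$

A diagram $\mathsf U$ of allowed objects along which heights do not decrease has a lift $\tilde{\mathsf U}$, and we put $R\mathsf U=W\tilde{\mathsf U}$. Mapping spectra of diagrams are ends. So (4.3) also holds for such diagrams, provided the level condition is met at each vertex. In particular, if $\bar M=\mathsf U$, the identity lifts uniquely to a *comparison map* $M\to\tilde{\mathsf U}$.

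**Lemma 4.4.** *Let $M$ be the cofibre of a map $\bigoplus\tilde I_a\to\bigoplus\tilde I'_b$ between finite sums. Suppose that $I=\bar M$ is allowed, and that all $I_a$ and $I'_b$ have height at most $|I|$. Then the comparison map induces a reflection $WM\to RI$.*

*Proof.* Let $M_m$ be obtained from $M$ by raising every index below $m$ to $m$. The comparison map is the composite of the maps $M_{m-1}\to M_m$ for $m\le|I|$.

Fix such an $m$. Let $M'\in\mathcal F$ be the cofibre of the map between the partial sums of height $<m$. Define $M''$ likewise, using heights $\ge m$. There is a cofibre sequence $M''\to I\to M'$. By (4.2), the cofibre of $WM_{m-1}\to WM_m$ is
$$\bigoplus_{J\text{ new},\ |J|=m}\mathrm{map}(J,M')\otimes K_J .$$

By Lemma 4.1 and the definition of $M'$, the finite spectrum $\mathrm{map}(J,M')$ has no homology in positive degrees, over any field. By the same lemma, $\mathrm{map}(J,I)$ and $\mathrm{map}(J,M'')$ have none in negative degrees, so neither does $\mathrm{map}(J,M')$. It is therefore a finite sum of copies of $\mathbb S$, and the displayed object is negligible. ∎

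In particular, $S(I)\to RI$ is a reflection if the allowed object $I$ is the cofibre of a map between sums of slice objects of height at most $|I|$.

An arrow $\mathsf X$ of $\mathcal F$ is *admissible* if its source, target and cofibre are exceptional and its source is allowed. Then all three are allowed, and $\kappa\mathsf X$ is admissible. A morphism of admissible arrows is *forward* if it lowers none of the three heights.

By (4.3), $R$ is defined on homotopy classes of forward morphisms, and it preserves composition and addition. By Lemma 4.4, the comparison map gives a reflection of arrows $\kappa R\mathsf X\to R\kappa\mathsf X$. We obtain isomorphisms
$$\rho R\mathsf X\cong R\kappa\mathsf X,\qquad\Sigma R\mathsf X\cong R(\mathsf X[1]).\tag{4.5}$$
They are natural for forward morphisms, by (4.3).

## 5. Exact triangles of homotopy pairs

Let $\mathcal F_\square=\mathcal F([1]\times[1])$. View the universal square as a morphism from $\mathsf X=(a\to b)$ to $\mathsf Y=(a'\to b')$. Complete it to an exact triangle of arrows
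$$\Delta\colon\quad\mathsf X\xrightarrow{\mathsf k}\mathsf Y\xrightarrow{\mathsf i}\mathsf Z\xrightarrow{\mathsf q}\mathsf X[1]\simeq\kappa^3\mathsf X .$$
The sources, targets and cofibres of these arrows are exceptional, being tensor products of exceptional objects of $\mathcal F([1])$. Put
$$p=b\sqcup_aa',\qquad c=\mathrm{cof}(a\to b)=\mathrm{cof}(a'\to p),\qquad e=\mathrm{cof}(a\to a')=\mathrm{cof}(b\to p).$$

A square amounts to a span together with a map out of its pushout. In a stable $\infty$-category, spans and cospans determine each other. So
$$b\to p\leftarrow a',\qquad p\to b'\tag{5.1}$$
is a freely generating diagram of type $D_4$. Mutating at $b$ and $a'$ gives the star $\mathsf O$, with centre $p$ and arrows to $c$, $b'$ and $e$.

Let $R$ be a realization for some Dynkin quiver. Call an exact triangle in $\mathcal F^{[1]}$ *basic* if it is isomorphic to $G\Delta$, where $G\colon\mathcal F_\square\to\mathcal F$ is exact and fully faithful and $Ga$ is allowed. Its arrows are then admissible and its morphisms are forward.

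**Definition 5.2.** A triangle in $\mathbf H$ is *exact* if it is isomorphic to the image of a basic triangle under some realization. Its last term is identified by (4.5).

Applying $\rho$ to a triangle gives a triangle, through the equality $\rho\Sigma=\Sigma\rho$. Similarly we apply $\kappa$ to $\Delta$, written with last term $\kappa^3\mathsf X$. These two operations correspond under (4.5).

**Lemma 5.3.** *Let $G$ be exact and fully faithful, with $Gp$ allowed. Up to isomorphism, the triangle $R(G\kappa^2\Delta)$ depends only on the star $O=R(G\mathsf O)$ in $\mathbf B$.*

*Proof.* Consider the arrows
$$\mathsf A_1=\kappa^2\mathsf X,\qquad\mathsf A_2=\kappa\mathsf Y,\qquad\mathsf A_3=\mathsf Z,$$
with indices modulo 3. Their sources are $c$, $b'$ and $e$. Their targets are the cofibres of
$$p\to c\oplus e,\qquad p\to b'\oplus c,\qquad p\to e\oplus b'.$$
The morphisms $\mathsf f_1=\kappa^2\mathsf k$, $\mathsf f_2=\kappa\mathsf i$ and $\mathsf f_3=\mathsf q$ have the form $\mathsf f_j\colon\mathsf A_j\to\kappa\mathsf A_{j+1}$, and $\kappa^2\Delta$ is the triangle $(\mathsf f_1,\kappa\mathsf f_2,\kappa^2\mathsf f_3)$.

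Let $\tilde O\colon\mathcal F_\square\to\tilde{\mathcal F}$ classify the lift of $G\mathsf O$, so that $W\tilde O=O$. Put $A_j=RG\mathsf A_j$. By Lemma 4.4, the comparison map gives a reflection of arrows $O\mathsf A_j\to A_j$. So $A_j$ is determined by $O$.

Let $\varphi_j\colon A_j\to\rho A_{j+1}$ correspond to $RG\mathsf f_j$ under (4.5). We claim that these two composites agree:
$$O\mathsf A_j\to A_j\xrightarrow{\varphi_j}\rho A_{j+1},\qquad O\mathsf A_j\xrightarrow{O\mathsf f_j}\kappa O\mathsf A_{j+1}\to\kappa A_{j+1}\to\rho A_{j+1}.$$
Indeed, each is the image under $W$ of a lift of $G\mathsf f_j$ to a map from $\tilde O\mathsf A_j$ to the lift of $G\kappa\mathsf A_{j+1}$. Such a lift is unique by (4.3).

By (3.2), $\varphi_j$ is therefore determined by $O$. By (4.5), the triangle in question is isomorphic to $(\varphi_1,\rho\varphi_2,\rho^2\varphi_3)$. ∎

Let $k$ be a square in $\mathbf B$, and let $V\colon\mathcal F_\square\to\mathcal D$ classify it. The object $V(p)$ has a reflection, and $V(p)\to V(b')$ factors through it. This gives a diagram $S$ in $\mathbf B$ on the slice (5.1). It comes with a map $V\to S$ that is a reflection at $p$ and the identity at $b,a',b'$. We write $R_k$ for any realization of any such $S$.

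**Lemma 5.4.**

(a) *There is a canonical isomorphism $R_k(\kappa\mathsf k)\cong\rho k$.*

(b) *For any commutative square $(u,v)\colon k\to k'$ in $\mathbf H$, the pair $(\rho u,\rho v)$ extends to a morphism of triangles $R_k(\kappa\Delta)\to R_{k'}(\kappa\Delta)$.*

(c) *Every star in $\mathbf B$ of shape $\mathsf O$ is equivalent to $R_k(\mathsf O)$, for some $k$ and some $R_k$.*

*Proof.* (a) Let $K$ be the cofibre of $V(p)\to S(p)$. The targets of $\kappa\mathsf X$ and $\kappa\mathsf Y$ are $\mathrm{cof}(a'\to p)$ and $\mathrm{cof}(a'\to b')$. At these objects, $V\to S$ has cofibres $K$ and $0$, and $S\to R_k$ is a reflection by Lemma 4.4. Hence $\kappa V\mathsf X\to R_k\kappa\mathsf X$ and $\kappa V\mathsf Y\to R_k\kappa\mathsf Y$ are reflections of arrows, compatible with $\mathsf k$.

(b) Lift $(u,v)$ to a map $V\to V'$. The obstruction to extending it to $S\to S'$ lies in $\pi_{-1}$ of the fibre of
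$$\mathrm{map}(K,S'(p))\to\mathrm{map}(K,S'(b')).$$
This group vanishes because $K$ is negligible.

Next extend successively to maps $W^m\to W'^m$. By (4.2), the obstructions lie in the groups $[K_J,R_{k'}J]_{-1}$, which also vanish. We obtain a natural transformation $W\to W'$. It commutes with the isomorphisms of (a) and (4.5), and so gives the required morphism.

(c) Let the star be $P\to C_1$, $P\to B'$, $P\to C_2$. By Lemma 3.4, every map in $\mathbf B$ is the second map of a cone sequence. Choose cone sequences
$$A'\to P\to C_1,\qquad B\to P\to C_2,\qquad A\to B\oplus A'\to P .$$
The last one gives a square with corners $A,B,A',P$. Composing with $P\to B'$ gives $k$. We can take $S(p)=P$, and use the first two cone sequences for the first step of the realization. ∎

**Lemma 5.5.** *Every cospan in $\mathbf H$ is isomorphic to the realization of a freely generating cospan of admissible arrows, for a quiver of type $E_6$.*

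*Proof.* Let $\mathcal F$ be free on a cospan of arrows $(a_1\to b_1)\to(a\to b)\leftarrow(a_2\to b_2)$. Put $p_j=b_j\sqcup_{a_j}a$ and $z=p_1\sqcup_ap_2$. As for (5.1), the diagram
$$b_1\to p_1\to z\leftarrow p_2\leftarrow b_2,\qquad z\to b$$
generates freely. It has type $E_6$.

By Lemma 3.4, the given cospan is isomorphic to $\rho$ of another one. Lift the latter to an exact functor $V$ on $\mathcal F$. We modify $V$ in two steps.

First replace each $V(p_j)$ by a reflection, with cofibre $K_j$, keeping $a,b_1,b_2,b$ fixed. This changes the value at $z$ by a negligible map, so the map to $V(b)$ extends. The value at $z$ is now the cofibre of a map in $\mathbf B$.

Second, replace that value by a reflection, with cofibre $K$, keeping the other slice objects fixed. We obtain $V\to S$, where $S$ is a diagram in $\mathbf B$ on the slice.

Now apply $\kappa$ to the three universal arrows. The resulting cospan still generates freely. Its sources are $b_1,b,b_2$, and its targets are
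$$c_j=\mathrm{cof}(a\to p_j)=\mathrm{cof}(p_{3-j}\to z),\qquad c=\mathrm{cof}(a\to b)=\mathrm{cof}(p_1\oplus p_2\to z\oplus b).$$
The two steps change the value at $c_j$ by $K_j$ and by $K$. They change the value at $c$ by $0$ and by $K$. So $V\to S$ is negligible at these objects. For any realization $R$ of $S$, the map $S\to R$ is a reflection at them, by Lemma 4.4. As in Lemma 5.4(a), $R$ therefore takes this cospan to $\rho$ of the cospan classified by $V$. ∎

## 6. Proof of Theorem 2.1

Assume (1). We use the exact triangles of Definition 5.2.

*Sources and targets.* Let $I\to I'\to I''\to I[1]$ be the sources, or the targets, of a basic triangle. The comparison maps form a morphism
$$\big(\tilde I\to\tilde I'\to\mathrm{cof}(\tilde I\to\tilde I')\to\tilde I[1]\big)\longrightarrow\big(\tilde I\to\tilde I'\to\tilde I''\to\widetilde{I[1]}\big).$$
By Lemma 4.4, $W$ turns the last two components into reflections. By the uniqueness in (4.3), the last one is the corresponding vertex of (3.3). So the source and target functors take exact triangles to standard triangles, up to isomorphism.

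*(TR1).* By Lemmas 3.4 and 5.4(a), every morphism is isomorphic to some $R_k(\kappa\mathsf k)$. The square $\kappa\mathsf k$ generates freely and its initial vertex $b$ is allowed, so it begins a basic triangle. If the morphism is an identity, then both vertices of the third object vanish, by the previous paragraph. So $X\xrightarrow{1}X\to0\to\Sigma X$ is exact.

*(TR3).* Let $T=R(G\Delta)$ be exact. Lemmas 5.3 and 5.4(c) give a square $k$ with
$$\rho^2T\cong R(G\kappa^2\Delta)\cong R_k(\kappa^2\Delta)\cong\rho R_k(\kappa\Delta).$$
Since $\rho$ is an equivalence, $\rho T\cong R_k(\kappa\Delta)$. Lemma 5.4(b) now provides the fill-in between any two exact triangles.

*(TR2).* The square $\mathsf i$ also generates $\mathcal F_\square$ freely, so the rotation of a basic triangle is basic. Since $R$ is additive on morphisms and (4.5) is natural, $R$ commutes with rotation. Thus rotations of exact triangles are exact. The converse follows formally from this, (TR1) and (TR3), because $\Sigma$ is an equivalence.

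*(TR4).* Let $X\xrightarrow{k}Y\xrightarrow{l}Z$ be given. Exact triangles on a morphism are unique up to isomorphism, so it suffices to construct one octahedron on this pair.

Choose an exact triangle $X'\to Y\xrightarrow{l}Z\to\Sigma X'$. By Lemma 5.5, the cospan $X\to Y\leftarrow X'$ is the realization of a freely generating cospan $\mathsf X_1\to\mathsf Y\leftarrow\mathsf X_2$. Let $\mathsf Y\to\mathsf Z$ be the cone of the second morphism. It lies in a basic triangle, so its realization is isomorphic to $l$ under $Y$.

Form the octahedron of $\mathsf X_1\to\mathsf Y\to\mathsf Z$ in the stable $\infty$-category $\mathcal F^{[1]}$. Let $\mathsf C$ and $\mathsf C'$ be the cones of $\mathsf X_1\to\mathsf Y$ and $\mathsf X_1\to\mathsf Z$. Both ladders
$$\mathsf X_1\to\mathsf Y\to\mathsf Z,\qquad\mathsf C\to\mathsf C'\to\mathsf X_1[1]$$
generate $\mathcal F$ freely, since they arise from the cospan by mutations of the quiver $A_3$. Each of the four triangles begins with the restriction of one of these ladders to a full subposet $[1]\times[1]$. Its initial vertex is allowed. So all four triangles are basic.

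Every edge of the octahedron belongs to one of these triangles, and is therefore forward. Hence $R$ preserves all the commutativity relations, and gives an octahedron in $\mathbf H$.

*The category $\mathbf A$.* The image of $\iota$ is the kernel of the source functor. By the first paragraph, it is a triangulated subcategory of $\mathbf H$. The target functor identifies it with $\mathbf A$, takes $\Sigma$ to $t$, and takes exact triangles to standard ones. A standard triangle is determined up to isomorphism by its first morphism. So the standard triangles triangulate $\mathbf A$, and the source functor, the target functor and $\iota$ are exact. So is $C$, being left adjoint to $\iota$.

The constructions use only the $\infty$-category $\mathbf B$ and the identification of its homotopy groups. They therefore depend only on $\langle\mathbf B\rangle$.

*(2) implies (1).* The source functor has the left adjoint $U\mapsto 1_U$. For $X\in\mathbf H$, complete the counit to an exact triangle
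$$1_{X_0}\to X\to N\to\Sigma(1_{X_0}).$$
Then $N_0=0$, so $N\cong\iota N_1$. There are no nonzero morphisms from $1_{X_0}$ to an object with zero source, and such objects are closed under $\Sigma^{-1}$. Hence $\mathbf H(X,\iota U)\cong\mathbf H(N,\iota U)=\mathrm{Hom}(N_1,U)$. ∎

## 7. Proof of Theorem 2.2

Both conditions imply that $\mathbf B$ has cones.

Let $(f,i,H_0)$ be a cone sequence and let $H_1\colon qi\Rightarrow0$. The induced map $X_0[1]\to\mathrm{cof}\,i$ is negligible. By our sign convention, its composite with the map defined by $(q,H_1)$ is $\langle H_0,H_1\rangle$. By Lemma 3.1, $(i,q,H_1)$ is therefore a cone sequence exactly when this bracket is invertible.

Suppose that $(f,i,H_0)$, $(i,q,H_1)$ and $(q,f',H_2)$ are cone sequences. They identify $f'$ with $\Sigma f$. The map (3.3) is then $\langle H_0,H_1\rangle$ on sources. On targets it is $\langle H_1,H_2\rangle$, up to a universal sign. That sign is $-1$, since the interchange law gives
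$$f'\circ\langle H_0,H_1\rangle=-\langle H_1,H_2\rangle\circ tf .$$

Assume that $\nabla$ is triangulated. Each chosen track triangle consists of three cone sequences, and its first two brackets are $1$ and $-1$. So it gives an isomorphism $\Sigma f\cong sf$ over $t$. The three equations for a morphism of track triangles say that each square is $\rho$ of the preceding one. By (TTr2), the isomorphism is natural.

Conversely, let $\Sigma\cong s$ over $t$. Use this isomorphism to choose, for each $f$, cone sequences
$$(f,i,H_0),\qquad(i,q,H_1),\qquad(q,sf,H_2)$$
whose brackets are $1$ and $-1$.

Any square extends to a row of four squares satisfying the three equations (1.3). By naturality, the fourth square is homotopic to $s$ of the first. Transporting along that homotopy, we can make it equal to $s$ of the first. This is (TTr2), once we have checked the third bracket.

For this, apply the extension to the square $(0,i,H_0)\colon f\to\iota N$, where $N=Cf$. For $\iota N$ use the sequence
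$$0\to N\xrightarrow{1}N\to0\to tN.$$
Its second bracket is $-1$, so its last track is $\bar H_2=\sigma(1)$. We may take $k_2=1_N$. The third equation for the extension then reads
$$s(i)H_2=\sigma(1)\square\big((s(H_0)\square s_{i,f})\,q\big).$$
This says that the third bracket is $1$. ∎

## 8. Proof of Theorem 2.3

Let $F=\mathbb F_2(x,y)$ and $\Lambda=F[\varepsilon]/(\varepsilon^2)$. Let $\mathbf A$ be the category of matrices over $\Lambda$, and let $t$ be the identity. By [MSS, Remark 8], $(\mathbf A,t)$ is the homotopy category of an $F$-linear stable $\infty$-category $\mathcal C$, in which $(\varepsilon,\varepsilon,\varepsilon)$ is an exact triangle.

Let $(\mathbf B,s_0)$ be a good translation track category modelling the homotopy track category of $\mathcal C$ and its suspension. Cofibre sequences in $\mathcal C$ are cone sequences, so $\Sigma\cong s_0$ over $t$.

A normalized 2-cocycle $\omega$ gives a pseudofunctor $s_0+\omega$. It agrees with $s_0$ on maps and tracks, and its composition tracks are altered by $\omega$ [BM, III, §12]. On a square $(k_0,k_1,K)\colon f\to g$, the two pseudofunctors differ by
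$$\omega(k_1,f)-\omega(g,k_0).\tag{8.1}$$

The derivations $\partial_x,\partial_y,\partial_\varepsilon$ of $\Lambda$ act on matrices entrywise. Define
$$\omega'(f,g)=\partial_\varepsilon f\cdot\partial_xg,\qquad\omega''(f,g)=\partial_xf\cdot\partial_yg,$$
and put $s'=s_0+\omega'$ and $s''=s_0+\omega''$. Call a matrix *reduced* if it is diagonal with entries among $0,1,\varepsilon$. Every morphism is isomorphic to a reduced one.

*(1).* If $f$ is reduced, then $\omega'(i,f)=0$ for all $i$. So a track triangle on $f$ for $s_0$ is also one for $s'$. The triangles underlying track triangles are closed under isomorphism [BM, V.5.8]. Hence $(\mathbf B,s')$ satisfies (TTr1).

If it satisfied (TTr2), then $s'\cong s_0$ over $t$, by Theorem 2.2. At the object $\varepsilon$, this isomorphism would be $1+z$, with $z$ in the group (1.1), which is $\Lambda/\varepsilon$. Consider an endomorphism of $\varepsilon$ with $k_0=k_1=x$. Naturality would make (8.1) equal to $xz-zx=0$. But (8.1) equals $1$, a contradiction.

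*(2).* For $\omega''$, the expression (8.1) vanishes on squares between reduced matrices. So $s''\cong s_0$ over $t$, and the class of $(\mathbf B,s'')$ is triangulated by Theorem 2.2.

Suppose that $Q$ is not a union of Dynkin quivers. Then it contains an extended Dynkin subquiver, where loops and oriented cycles are included. Take the member with parameter $x$ of a one-parameter family of bricks on that subquiver, and extend it by zero. We obtain a representation $V=(V_\alpha)$ over $F$, defined over $\mathbb F_2(x)$, with
$$\mathrm{End}(V)=F,\qquad0\ne\eta=[(\partial_xV_\alpha)_\alpha]\in\mathrm{Ext}^1(V,V).$$
For the Kronecker quiver, $V$ has the two maps $1$ and $x$. For a cycle it has monodromy $x$. The remaining cases follow from the standard exact full embedding of Kronecker representations.

The category $\mathbf H_Q$ is the homotopy category of $\mathcal C^Q$, so it is triangulated with translation $s_0$. Let $X=\Lambda\otimes_FV$. Then
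$$\mathrm{End}(X)=\Lambda\otimes_F\big(F\oplus\mathrm{Ext}^1(V,V)\big)$$
is commutative. The endomorphisms $(\varepsilon,\varepsilon,\varepsilon)$ of $X$ form an exact triangle, after identifying $s_0X$ with $X$.

Let $M$ be the cokernel of $\varepsilon$ on $\mathbf H_Q(-,X)$, in the category of finitely presented $\mathbf H_Q$-modules. The triangle gives a complete resolution of $M$. So the stable endomorphism ring of $M$ is the commutative ring $\mathrm{End}(X)/\varepsilon$.

By Heller's theorem [He, §16], the translation functor of any triangulation induces the inverse of the third syzygy functor on the stable module category. If $\mathbf H_Q$ also had a triangulation with translation $s''$, then $s''$ and $s_0$ would be isomorphic on that stable category.

These functors agree on $X$ and on $\varepsilon$, hence on $M$. Their actions on the stable endomorphisms of $M$ would be conjugate, and therefore equal. But (8.1), applied to each arrow of $Q$, gives
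$$s''(y)-s_0(y)=1\otimes\eta ,$$
which is nonzero modulo $\varepsilon$. This contradiction completes the proof. ∎
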